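# A sharp threshold for tolerant testing of quantum juntas

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when quantum juntas can be tolerantly tested with few applications of an unknown unitary, and show that outside this range the cost is exponential.

An $n$-qubit unitary is a $k$-junta if it acts nontrivially on at most $k$ qubits. Fix constants $0<\varepsilon_1<\varepsilon_2<1$. A tolerant tester applies $U$ and must decide whether $U$ is $\varepsilon_1$-close to a $k$-junta or $\varepsilon_2$-far from all of them. We prove that $O(k\log k)$ queries suffice if $\varepsilon_2>\varepsilon_1\sqrt{2-\varepsilon_1^2}$, and that the query complexity is $2^{\Theta(k)}$ otherwise. The lower bound holds for adaptive testers with unlimited quantum memory and controlled queries, and it allows arbitrary slack in the junta size. Its exponent approaches $k$ as the constant gap shrinks.

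We then show that this exponential cost comes from the inability to run $U$ backwards. If $U^\dagger$ is also available, every constant gap can be handled with $2^{k^{1-\Omega(1)}}$ queries.

## 1 Introduction

A device that acts on many qubits is expensive to characterize, so it is natural to first ask whether it really acts on only a few of them. This is the quantum version of junta testing [FKRSS04, Bla09]. Wang [Wan11] showed that $O(k)$ queries distinguish $k$-junta unitaries from those that are far from every $k$-junta. Chen, Nadimpalli, and Yuen [CNY23] improved this to a nearly optimal $\tilde O(\sqrt k)$ using queries to both $U$ and $U^\dagger$.

Physical devices are rarely exact juntas, and an unknown evolution usually cannot be reversed. One would therefore like a tester that is *tolerant* [PRR06], meaning that it also accepts unitaries close to a junta, and that only runs $U$ forwards.

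Chen, Li, and Luo [CLL24] gave the first tolerant tester for junta unitaries, at a cost exponential in $k$ for constant parameters. Bao, Liu, Yao, Ye, and Zhang [BLYYZ25] showed that $O(k\log k)$ queries suffice when $\varepsilon_2>2\sqrt2\,\varepsilon_1$, and that $2^{\tilde O(k)}$ queries suffice for any constant gap. These results leave a basic question open: *can every constant gap be handled with $\mathrm{poly}(k)$ queries?* To our knowledge, no superpolynomial lower bound for adaptive testers was known at any constant gap.

**This work.** We settle this question for testers that run $U$ forwards. The answer is no, and we locate the exact boundary between the polynomial and exponential regimes (Theorems 1 and 2). We also show that the restriction to forward queries is necessary for a $2^{\Omega(k)}$ bound (Theorem 3).

## 2 Our results and techniques

Let $\tau$ be the normalized trace, so that $\tau(I)=1$, and let $\|A\|_2=\tau(A^\dagger A)^{1/2}$. The standard distance between unitaries is
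$$\mathrm{dist}(U,V)=\min_{\phi}\tfrac1{\sqrt2}\|U-e^{i\phi}V\|_2=\sqrt{1-|\tau(V^\dagger U)|}.$$
It is convenient to work with the *junta correlation*
$$\mathrm{corr}_k(U)=\max\{|\tau(V^\dagger U)|: V\text{ is a }k\text{-junta unitary}\}.$$

**Definition ($(a,b)$-testing).** Let $0\le b<a\le 1$. Given $k$ and queries to $U$, distinguish with probability at least $2/3$ between:

- Yes: $\mathrm{corr}_k(U)\ge a$.
- No: $\mathrm{corr}_k(U)\le b$.

This is tolerant testing with $a=1-\varepsilon_1^2$ and $b=1-\varepsilon_2^2$. A *forward algorithm* is any quantum algorithm whose queries are applications of $U$ or controlled-$U$.

### 2.1 First main result: A threshold for forward algorithms

> **Theorem 1 (Sharp threshold).** Fix constants $0\le b<a\le1$.
> 1. If $b<a^2$, then $(a,b)$-testing can be done with $O(k\log k)$ non-adaptive forward queries.
> 2. If $b\ge a^2$, then $(a,b)$-testing requires $\Omega(2^{k/2})$ forward queries, even for adaptive algorithms, and $O(4^k)$ queries suffice.

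The condition $b<a^2$ is the same as $\varepsilon_2>\varepsilon_1\sqrt{2-\varepsilon_1^2}$. Thus the ratio $2\sqrt2$ of [BLYYZ25] can be lowered to $\sqrt2$, while any smaller ratio is exponentially hard at sufficiently small constant distances. Since non-tolerant testing is the case $a=1$, the theorem also separates tolerant from non-tolerant testing exponentially, at a constant gap.

The $2^{k/2}$ bound improves as the gap narrows.

> **Theorem 2 (Nearly $2^k$ queries).** For every $c\in(0,1)$ there is $\kappa>0$ such that the following holds for all sufficiently large $k$ and all integers $2\le M\le k$. Every forward algorithm for $(c+\kappa/M^2,\,c-\kappa/M^2)$-testing makes at least $\frac{\kappa}{M}\,2^{(1-1/M)k}$ queries.

So for every $\eta>0$, some constant gap requires $\Omega(2^{(1-\eta)k})$ queries, and a gap of order $1/k^2$ requires $\Omega(2^k/k)$.

Both lower bounds survive two relaxations. The algorithm may also query the transpose $U^{\mathsf T}$. In addition, for any $k'\ge k$, the No case may be strengthened to $\mathrm{corr}_{k'}(U)\le b$, using $n=k+k'+1$ qubits.

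**Where the threshold comes from.** Let $U_T$ be the operator obtained by averaging out the qubits outside a set $T$. The best correlation of $U$ with a unitary on $T$ is the mean of the singular values of $U_T$. Forward algorithms can cheaply estimate the mean of their *squares*, for all $T$ at once. Since the singular values lie in $[0,1]$, a mean square of $w$ places the mean in $[w,\sqrt w]$. This gives the easy side of Theorem 1. The hard side says that a forward algorithm cannot narrow this interval without exponentially many queries.

**The lower bound.** We choose $d=2^k$ independent angles $\theta_1,\dots,\theta_d$ and build $U$ so that $U_T$ has singular values $|\cos\theta_j|$ and Haar-random singular vectors. We then show that a forward algorithm, however adaptive, is limited in much the same way as a classical algorithm that samples indices $j$ at random. There are two steps.

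First, the final state splits into orthogonal components according to how many times each index $j$ was used. If no index was used more than $p$ times, the component's expected contribution depends only on the first $p$ trigonometric moments of the angle distribution.

Second, the remaining components have little mass unless there are about $d^{1-1/(p+1)}$ queries. The obstacle here is that an adaptive algorithm might steer its queries towards one index, as in Grover search. We rule this out by symmetry. Each angle occurs $\Omega(d)$ times, so a large unitary group can act on the right singular vectors and be undone on the left ones. Averaging over this group bounds the moments of the usage counts directly, including beyond $\sqrt d$ queries.

### 2.2 Second main result: Inverse queries remove the exponential cost

> **Theorem 3.** For all constants $0\le b<a\le1$ there is $\beta>0$ such that $(a,b)$-testing can be done with $2^{O(k^{1-\beta})}$ queries to $U$ and $U^\dagger$.

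With inverse queries it is easy to evaluate a single set $T$, but there are exponentially many sets to consider. We express all the operators $U_T$ approximately in one dictionary of subexponential size, and estimate the traces of short products of dictionary elements. Together with Theorem 1, this gives a superpolynomial advantage for inverse queries throughout the hard regime.

## 3 Other related work

**Tolerant testing of Boolean juntas.** At constant gaps, the complexity of non-adaptive classical testing is $2^{\tilde\Theta(\sqrt k)}$ [CDLNS24, NP24], and $2^{\tilde O(k^{1/3})}$ adaptive queries suffice [CPS26]. Chen and Patel [CP23] proved an adaptive lower bound of $k^{\Omega(\log(1/(\varepsilon_2-\varepsilon_1)))}$, which is superpolynomial only for vanishing gaps. Tal and Yuan [TY26] built on their construction to obtain a quantum advantage. Our lower bounds do not transfer to Boolean functions, whose oracles are their own inverses.

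The comparison between the mean and the mean square of a conditional expectation is familiar in the Boolean setting. Blanc, Koch, Strassle, and Tan [BKST23] use it to bound junta correlations from both sides. Proposition 4 contains its matrix form.

**The power of inverse queries.** Access to $U^\dagger$ is known to help exponentially for tasks related to out-of-time-order correlators [CSM23, SHH25], and quadratically for amplitude amplification and estimation [TW25]. We add a standard property testing problem to this list.

**Techniques.** Purifying a random oracle and counting its uses goes back to Zhandry [Zha19]; see [MH25] for Haar-random unitaries. Matching moments and bounding high-order collisions is a standard method in distribution testing [RRSS09, Val11]. Our dictionary adapts the local estimators of Nadimpalli and Patel [NP24] and the sharpened noise operator of Chen, Patel, and Servedio [CPS26].

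## 4 Discussion and future work

Two questions remain. For forward algorithms and small constant gaps, the query complexity lies between $2^{(1-\eta)k}$ and $O(4^k)$, and we do not know the right constant in the exponent. For algorithms with inverse queries we prove no lower bound, so polynomially many queries may suffice at every constant gap.

## 5 Preliminaries

We write $\|A\|$ for the operator norm and $\|A\|_1=\tau(\sqrt{A^\dagger A})$ for the mean singular value. Thus $\|A\|_1\le\|A\|_2\le\|A\|$ and $|\tau(XAY)|\le\|X\|\|A\|_1\|Y\|$.

**Pauli expansion.** Every $n$-qubit operator can be written as $U=\sum_P\hat U(P)P$, where $P$ ranges over $\{I,X,Y,Z\}^{\otimes n}$, and $\|U\|_2^2=\sum_P|\hat U(P)|^2$. Let $\mathrm{supp}(P)$ be the set of qubits on which $P$ is not the identity.

For unitary $U$, one query on half of a maximally entangled state prepares the Choi state $|\Phi_U\rangle$. These states satisfy $\langle\Phi_V|\Phi_U\rangle=\tau(V^\dagger U)$. Measuring $|\Phi_U\rangle$ in the basis $\{|\Phi_P\rangle\}$ returns $P$ with probability $|\hat U(P)|^2$ [MO10]. We call $\mathbf S=\mathrm{supp}(P)$ a *spectral sample*.

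For $T\subseteq[n]$, define
$$U_T=\sum_{\mathrm{supp}(P)\subseteq T}\hat U(P)P=\mathbb E_Q[QUQ],$$
where $Q$ is a uniformly random Pauli supported outside $T$. Being an average of unitary conjugations, the map $U\mapsto U_T$ increases none of our three norms.

**Proposition 4.** *For every unitary $U$, we have $\mathrm{corr}_k(U)=\max_{|T|\le k}\|U_T\|_1$. Moreover, for every $T$,*
$$\|U_T\|_1^2\;\le\;\|U_T\|_2^2=\Pr[\mathbf S\subseteq T]\;\le\;\|U_T\|_1 .$$

*Proof.* If the unitary $V$ acts only on $T$, then $|\tau(V^\dagger U)|=|\tau(V^\dagger U_T)|\le\|U_T\|_1$. Equality holds when $V$ is a unitary polar factor of $U_T$, taken on $T$. In the display, the first inequality is Cauchy–Schwarz. The last holds because the singular values of $U_T$ lie in $[0,1]$. ∎

**Forward algorithms.** By deferring measurements, we may assume that a $t$-query algorithm prepares a unit vector $\psi(U)$ in a workspace $\mathcal H$, and accepts with probability $\|\Pi\psi(U)\|^2$ for a fixed projector $\Pi$. Our lower bounds use only the following property:

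> The coordinates of $\psi(U)$ are polynomials of degree at most $t$ in the entries of $U$, with no complex conjugates.

This holds for queries to $U$, to $U^{\mathsf T}$, and to their controlled versions.

## 6 Lower bounds for forward algorithms

### 6.1 The hard instances

Fix $k'\ge k$ and let $d=2^k$. We use a first register of $k$ qubits and a second register of $k'+1$ qubits. Let $\mathsf Z=Z^{\otimes(k'+1)}$ be the parity operator on the second register. For $\theta\in\mathbb R^d$ and $V,W\in\mathrm U(d)$, define the unitaries
$$C_\theta=\sum_{j=1}^d|j\rangle\langle j|\otimes(\cos\theta_j\,I+i\sin\theta_j\,\mathsf Z),\qquad U_{\theta,V,W}=(V\otimes I)\,C_\theta\,(W\otimes I).$$

**Proposition 5.** *For $U=U_{\theta,V,W}$,*
$$\mathrm{corr}_k(U)=\mathrm{corr}_{k'}(U)=\frac1d\sum_{j=1}^d|\cos\theta_j|.$$

*Proof.* We have $U=A\otimes I+iB\otimes\mathsf Z$, where $A=V\,\mathrm{diag}(\cos\theta_j)\,W$ and $B=V\,\mathrm{diag}(\sin\theta_j)\,W$. A set $T$ with $|T|\le k'$ misses some qubit of the second register, so $(B\otimes\mathsf Z)_T=0$. Hence
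$$\|U_T\|_1=\|(A\otimes I)_T\|_1\le\|A\|_1=\tfrac1d\textstyle\sum_j|\cos\theta_j|.$$
Equality holds when $T$ is the first register. Now apply Proposition 4. ∎

For a finitely supported distribution $\mu$ on $\mathbb R$, let $\mathcal E_\mu$ be the distribution of $U_{\theta,V,W}$ when $\theta\sim\mu^d$ and $V,W$ are Haar-random, all independently. We say that $\mu$ and $\mu'$ *match to order $p$* if
$$\mathbb E_{\phi\sim\mu}[e^{2i\ell\phi}]=\mathbb E_{\phi\sim\mu'}[e^{2i\ell\phi}]\qquad\text{for }\ell=1,\dots,p.$$

**Theorem 6 (Indistinguishability).** *Suppose that $\mu$ and $\mu'$ match to order $p\ge1$, and that every atom of either distribution has probability at least $\omega$. Then the acceptance probabilities of a $t$-query forward algorithm on $\mathcal E_\mu$ and $\mathcal E_{\mu'}$ differ by at most*
$$\frac d2\left(\frac{2t}{\omega d}\right)^{p+1}+\frac{e^{-\omega d/8}}{\omega}.$$

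We prove Theorem 6 in the next two subsections and then derive our lower bounds from it.

### 6.2 Components without high-order collisions

Let $\mathcal L\subset L^2(\mathrm U(d))$ be the space of polynomials of degree at most $t$ in the matrix entries, with the Haar inner product. For each $\theta$, the function
$$\Psi_\theta(V,W)=\psi(U_{\theta,V,W})$$
is a unit vector in $\mathcal L\otimes\mathcal L\otimes\mathcal H$. The first factor corresponds to $V$ and the second to $W$. The acceptance probability, averaged over $V$ and $W$, is $\|\Pi\Psi_\theta\|^2$.

The formula $(L_gf)(W)=f(g^{\mathsf T}W)$ defines a unitary representation of $\mathrm U(d)$ on $\mathcal L$. For $\alpha\in\mathbb Z_{\ge0}^d$ with $\sum_j\alpha_j\le t$, consider the polynomials that are homogeneous of degree $\alpha_j$ in row $j$ of $W$, for every $j$. On this subspace, the diagonal unitary $\mathrm{diag}(z)$ acts as the scalar $\prod_jz_j^{\alpha_j}$. These subspaces are therefore mutually orthogonal, and they span $\mathcal L$.

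Let $Q_\alpha$ be the corresponding projectors, acting on the $W$ factor. They commute with $\Pi$, so
$$\|\Pi\Psi_\theta\|^2=\sum_\alpha\|\Pi Q_\alpha\Psi_\theta\|^2. \tag{1}$$
We think of $\alpha_j$ as the number of times the algorithm used index $j$.

**Lemma 7.** *If $\mu$ and $\mu'$ match to order $p$ and $\max_j\alpha_j\le p$, then $\|\Pi Q_\alpha\Psi_\theta\|^2$ has the same expectation under $\theta\sim\mu^d$ and $\theta\sim(\mu')^d$.*

*Proof.* Let $v_j$ be column $j$ of $V$ and $w_j$ be row $j$ of $W$. Then
$$U_{\theta,V,W}=\sum_j v_jw_j\otimes(\cos\theta_j\,I+i\sin\theta_j\,\mathsf Z).$$
Substitute this into $\psi$ and expand. Each factor from row $j$ of $W$ comes with exactly one factor of $\cos\theta_j$ or $\sin\theta_j$. Hence
$$Q_\alpha\Psi_\theta=\sum_{0\le\sigma\le\alpha}\Big(\prod_j\cos^{\sigma_j}\theta_j\,\sin^{\alpha_j-\sigma_j}\theta_j\Big)\Psi_{\alpha,\sigma},$$
where the vectors $\Psi_{\alpha,\sigma}$ do not depend on $\theta$.

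It follows that $\|\Pi Q_\alpha\Psi_\theta\|^2$ is a polynomial that is homogeneous of degree $2\alpha_j$ in $(\cos\theta_j,\sin\theta_j)$ for each $j$. Such a polynomial is a linear combination of the functions $\prod_je^{2i\ell_j\theta_j}$ with integers $|\ell_j|\le\alpha_j\le p$. By independence of the angles, each of these functions has the same expectation under the two distributions. ∎

### 6.3 High-order collisions are rare

**Lemma 8.** *Fix $\theta$ and $j\in[d]$. Let $J=\{i:\theta_i=\theta_j\}$ and $D=|J|$. Then for every integer $q\ge1$,*
$$\sum_\alpha\binom{\alpha_j}{q}\|Q_\alpha\Psi_\theta\|^2\le\Big(\frac tD\Big)^q .$$

*Proof.* Write $\Psi=\Psi_\theta$ and $N=\sum_\alpha\binom{\alpha_j}{q}Q_\alpha$. We must bound $\langle\Psi,N\Psi\rangle$. Let $G\cong\mathrm U(D)$ be the group of unitaries that act as the identity on the coordinates outside $J$.

*Step 1: Averaging over $G$.* For $g\in G$, the operator $g^{\mathsf T}\otimes I$ commutes with $C_\theta$. Therefore
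$$\Psi(V,g^{\mathsf T}W)=\Psi(Vg^{\mathsf T},W).$$
In other words $L_g\Psi=R_g\Psi$, where $L_g$ acts on the $W$ factor and $R_g$ is a right translation of the $V$ factor. The operator $R_g$ is unitary, and it commutes with $N$ because the two act on different factors. Thus
$$\langle L_g\Psi,NL_g\Psi\rangle=\langle R_g\Psi,NR_g\Psi\rangle=\langle\Psi,N\Psi\rangle.$$
Averaging over a Haar-random $g\in G$ gives
$$\langle\Psi,N\Psi\rangle\le\|\overline N\|,\qquad\text{where }\ \overline N=\mathbb E_{g}[L_g^{-1}NL_g].$$

*Step 2: Passing to tensor powers.* We have $Q_\alpha=\mathbb E_z[\prod_i\bar z_i^{\alpha_i}\,L_{\mathrm{diag}(z)}]$, where the $z_i$ are independent uniform phases. So $\overline N$ is the integral of the representation against a fixed complex measure on $\mathrm U(d)$. The same integral defines $\overline N$ in any unitary representation, and its norm there is the maximum of its norms on the irreducible constituents.

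For $s\le t$ and column indices $c_1,\dots,c_s$, the linear map
$$|i_1,\dots,i_s\rangle\mapsto W_{i_1c_1}\cdots W_{i_sc_s}$$
intertwines $g^{\otimes s}$ with $L_g$. The images of these maps span $\mathcal L$. Hence every irreducible constituent of $\mathcal L$ occurs in $(\mathbb C^d)^{\otimes s}$ for some $s\le t$, and it suffices to bound $\overline N$ on these spaces.

*Step 3: Computing the average.* On $(\mathbb C^d)^{\otimes s}$, the operator $Q_\alpha$ projects onto the strings that contain each symbol $i$ exactly $\alpha_i$ times. Therefore
$$N=\sum_{F\subseteq[s],\,|F|=q}(|j\rangle\langle j|)^{\otimes F}\otimes I .$$
For Haar-random $g\in G$, the vector $u=g^{-1}|j\rangle$ is a uniformly random unit vector in $\mathbb C^J$. By Schur's lemma, $\mathbb E[(uu^\dagger)^{\otimes q}]$ is the projector onto the symmetric subspace of $(\mathbb C^J)^{\otimes q}$, divided by its dimension $\binom{D+q-1}{q}$. The triangle inequality now gives
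$$\|\overline N\|\le\binom sq\Big/\binom{D+q-1}{q}\le\Big(\frac tD\Big)^q.\qquad∎$$

*Proof of Theorem 6.* Let
$$h(\theta)=\sum_{\alpha:\,\max_j\alpha_j>p}\|Q_\alpha\Psi_\theta\|^2\in[0,1].$$
By Lemma 7, the terms of (1) with $\max_j\alpha_j\le p$ contribute equally under the two ensembles. The other terms sum to a number in $[0,h(\theta)]$. The difference in acceptance probabilities is thus at most the larger of the two expectations of $h$.

Under either distribution there are at most $1/\omega$ atoms. By the Chernoff bound, each atom occurs at least $\omega d/2$ times among the $\theta_j$, except with total probability at most $e^{-\omega d/8}/\omega$.

Suppose this event holds, and let $D_1,D_2,\dots$ be the multiplicities. Since $\mathbf 1[\max_j\alpha_j>p]\le\sum_j\binom{\alpha_j}{p+1}$, Lemma 8 gives
$$h(\theta)\le\sum_r D_r\Big(\frac t{D_r}\Big)^{p+1}\le\frac t\omega\Big(\frac{2t}{\omega d}\Big)^p=\frac d2\Big(\frac{2t}{\omega d}\Big)^{p+1}.\qquad∎$$

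### 6.4 Proofs of the lower bounds

*Proof of the lower bound in Theorem 1.* Since $a^2\le b<a$, we have $0<a<1$. Define two distributions:

- $\mu$ is uniform on $\{\arccos a,\,-\arccos a\}$.
- $\mu'$ gives probability $a^2$ to $0$ and probability $1-a^2$ to $\pi/2$.

Both have $\mathbb E[e^{2i\phi}]=2a^2-1$, so they match to order 1. We may take $\omega=\min(a^2,1-a^2)$.

By Proposition 5, every unitary from $\mathcal E_\mu$ has $\mathrm{corr}_k=a$. Under $\mathcal E_{\mu'}$, the value $\mathrm{corr}_{k'}$ is distributed as $\mathrm{Bin}(d,a^2)/d$. By the central limit theorem, for large $k$ this value is below $a^2\le b$ with probability at least $1/3$.

Repeat the tester a constant number of times to reduce its error to $1/10$, and let $t$ be the resulting number of queries. It accepts $\mathcal E_\mu$ with probability at least $0.9$, and $\mathcal E_{\mu'}$ with probability at most $1-0.9/3=0.7$. Theorem 6 gives
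$$0.2\le \frac{2t^2}{\omega^2d}+o(1),$$
so $t=\Omega(\omega\,2^{k/2})$. ∎

*Proof of Theorem 2.* For $e\in\{0,1\}$, let $\nu_e$ be uniform on the $M$ angles
$$\frac\pi2+\frac{\pi(r+e/2)}M,\qquad r=0,\dots,M-1.$$
Under both distributions, $\mathbb E[\exp(2i\ell\phi)]=0$ for $1\le\ell\le M-1$. The means $s_e=\mathbb E_{\nu_e}|\cos\phi|$ are
$$s_0=\frac{\cot(\pi/2M)}M,\qquad s_1=\frac1{M\sin(\pi/2M)},$$
so
$$s_1-s_0=\frac{\tan(\pi/4M)}M\ge\frac\pi{4M^2}.$$

To center these means at $c$, put $\lambda=\min(c,1-c)/2$ and $\bar s=(s_0+s_1)/2$, and define
$$\mu_e=\lambda\nu_e+(c-\lambda\bar s)\,\delta_0+(1-c-\lambda+\lambda\bar s)\,\delta_{\pi/2}.$$
The three weights sum to 1, and each is at least $\lambda$. Hence $\mu_0$ and $\mu_1$ match to order $M-1$, and we may take $\omega=\lambda/M$.

Let $\kappa=\lambda/6$ and $\gamma=\kappa/M^2$. The mean of $|\cos\phi|$ is $c+\lambda(s_1-s_0)/2\ge c+2\gamma$ under $\mu_1$, and likewise at most $c-2\gamma$ under $\mu_0$. By Proposition 5 and Hoeffding's inequality, $\mathcal E_{\mu_1}$ produces a Yes instance and $\mathcal E_{\mu_0}$ a No instance, each with probability at least $1-\exp(-2\gamma^2d)$.

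Since $M\le k$ and $d=2^k$, both $\exp(-2\gamma^2d)$ and $\exp(-\omega d/8)/\omega$ tend to zero uniformly in $M$. A tester therefore distinguishes the ensembles with advantage $1/3-o(1)$. For large $k$, Theorem 6 gives $\frac d2\big(\frac{2t}{\omega d}\big)^M\ge\frac14$. We conclude that
$$t\ge\frac{\omega d}{2}(2d)^{-1/M}\ge\frac\kappa M\,d^{1-1/M}.\qquad∎$$

## 7 Testers with forward queries

All our testers begin by removing the dependence on $n$.

**Lemma 9 (Candidate qubits).** *Let $\eta\in(0,1)$. Draw $m=\lceil20k/\eta\rceil$ spectral samples, and let $K$ be the union of those that have size at most $k$. Then $|K|\le km$. For each fixed $T$ with $|T|\le k$, with probability at least $19/20$,*
$$\|U_T-U_{T\cap K}\|_2^2\le\eta.$$

*Proof.* The left side equals $\Pr_{\mathbf S}[\mathbf S\subseteq T,\ \mathbf S\not\subseteq K]$ for a fresh sample $\mathbf S$.

Consider all $m+1$ samples. Call one of them *special* if it is contained in $T$ and has an element that lies in no other sample contained in $T$. At most $k$ samples are special. If $\mathbf S\subseteq T$ and $\mathbf S\not\subseteq K$, then $\mathbf S$ is special. By exchangeability, the left side has expectation at most $k/(m+1)$. Markov's inequality completes the proof. ∎

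*Proof of Theorem 1, part 1.* Let $\Delta=a^2-b>0$, and obtain $K$ from Lemma 9 with $\eta=\Delta/4$. There are at most $(|K|+1)^k$ sets $T\subseteq K$ with $|T|\le k$. By Hoeffding's inequality and a union bound, $O(k\log(2k/\Delta)/\Delta^2)$ further samples estimate $\Pr[\mathbf S\subseteq T]$ to within $\Delta/4$ for all of them, with probability $19/20$. The tester accepts if some estimate is at least $b+\Delta/2$.

*Yes case.* By Proposition 4, some $T$ with $|T|\le k$ has $\Pr[\mathbf S\subseteq T]\ge a^2$. With probability $19/20$ we then have $\Pr[\mathbf S\subseteq T\cap K]\ge a^2-\Delta/4$. The estimate for $T\cap K$ is at least $a^2-\Delta/2=b+\Delta/2$.

*No case.* By Proposition 4, every $T$ with $|T|\le k$ has $\Pr[\mathbf S\subseteq T]\le b$. Every estimate is at most $b+\Delta/4$. ∎

For arbitrary gaps we use classical shadows.

**Fact 10 ([HKP20]).** *Given any $m\ge2$ known pure states, $O(\log m/\xi^2)$ copies of an unknown pure state suffice to estimate all $m$ squared overlaps to within $\xi$, with probability at least $19/20$.*

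*Proof of the upper bound in Theorem 1, part 2.* Let $\gamma=a-b$, and obtain $K$ from Lemma 9 with $\eta=(\gamma/4)^2$. Since $\|\cdot\|_1\le\|\cdot\|_2$, in the Yes case we have, with probability $19/20$,
$$\max_{T\subseteq K,\,|T|\le k}\|U_T\|_1\ge a-\gamma/4. \tag{2}$$

For each such $T$, take a $(\gamma/8)$-net of the unitaries on $T$ in operator norm. By a volume argument it has size $(O(1)/\gamma)^{2\cdot4^k}$. The logarithm of the total number of net points is $O(4^k\log(2/\gamma))$.

Apply Fact 10 to the Choi states of the net points with $\xi=(\gamma/8)^2$. This estimates $|\tau(V^\dagger U)|$ to within $\gamma/8$ for every net point $V$, using $O(4^k\gamma^{-4}\log(2/\gamma))$ queries. The largest estimate is at least $a-\gamma/2=b+\gamma/2$ in the Yes case, and at most $b+\gamma/8$ in the No case. ∎

## 8 A subexponential tester with inverse queries

### 8.1 A common dictionary

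Fix a set $K$ of qubits. For $\rho\in[0,1]$ and $J\subseteq K$, define
$$U^{\rho,J}=\sum_{\mathrm{supp}(P)\subseteq K\setminus J}\rho^{|\mathrm{supp}(P)|}\,\hat U(P)P .$$
This equals $\mathbb E_Q[QUQ]$ for a random Pauli $Q$ with independent coordinates. A coordinate in $K\setminus J$ is set to $I$ with probability $\rho$ and is otherwise uniform. All other coordinates are uniform. In particular, $\|U^{\rho,J}\|\le1$.

**Fact 11 ([BCWZ99], after symmetrization).** *For every integer $R\ge1$ and $2^{-R}\le\delta\le1/2$, there is a real polynomial $q$ of degree $O(\sqrt{R\log(1/\delta)})$ with $q(0)=1$ and $|q(s)|\le\delta$ for $s=1,\dots,R$.*

By interpolation, we may also assume that the degree is at most $R$.

**Lemma 12.** *Let $2^{-k}\le\delta\le1/2$. There is a number $L$ with*
$$\log L=O\big(\sqrt{k\log(1/\delta)}\,\log(|K|+2)\big)$$
*and a list of at most $L$ pairs $(\rho,J)$ with the following property. For every $T\subseteq K$ with $|T|\le k$, some real linear combination $A$ of the listed operators $U^{\rho,J}$ satisfies $\|A-U_T\|_2\le\delta$. Its coefficients do not depend on $U$, and their absolute values sum to at most $L$.*

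*Proof.* Take $q$ from Fact 11 with $R=6k$, and let $D$ be its degree. Newton's formula gives $q(s)=\sum_{i\le D}q_i\binom si$ with $|q_i|\le2^i$. For $S\subseteq K$,
$$\binom{|S\setminus T|}{i}=\sum_{F\subseteq K\setminus T,\,|F|=i}\ \sum_{J\subseteq F}(-1)^{|J|}\,\mathbf 1[S\cap J=\emptyset].$$
So $q(|S\setminus T|)$ is a linear combination of the indicators $\mathbf 1[S\cap J=\emptyset]$ with $|J|\le D$. Its coefficients have absolute sum at most $\Lambda=(4|K|+1)^D$. In particular, $|q(|S\setminus T|)|\le\Lambda$.

To suppress large sets, let $\rho_0=1-\frac1{4k}$ and $r=\lceil8\ln(\Lambda/\delta)\rceil$, and define
$$g(x)=\sum_{i>r/2}\binom ri x^i(1-x)^{r-i}.$$
This polynomial maps $[0,1]$ to $[0,1]$, and its coefficients have absolute sum at most $3^r$. We have $\rho_0^s\ge3/4$ for $s\le k$ and $\rho_0^s\le1/4$ for $s\ge6k$. By Hoeffding's inequality, $g(\rho_0^s)\ge1-\delta$ in the first case and $g(\rho_0^s)\le\delta/\Lambda$ in the second.

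Now put
$$f(S)=\mathbf 1[S\subseteq K]\;g(\rho_0^{|S|})\;q(|S\setminus T|).$$
We claim that $|f(S)-\mathbf 1[S\subseteq T]|\le\delta$ for all $S$. This is immediate if $S\not\subseteq K$. Otherwise there are three cases:

- If $S\subseteq T$, then the $q$ factor is $1$ and the $g$ factor lies in $[1-\delta,1]$.
- If $S\not\subseteq T$ and $|S|\le6k$, then the $q$ factor has magnitude at most $\delta$.
- If $|S|>6k$, then $|f(S)|\le(\delta/\Lambda)\cdot\Lambda=\delta$.

By Parseval's identity, $A=\sum_Pf(\mathrm{supp}(P))\hat U(P)P$ satisfies $\|A-U_T\|_2\le\delta$. It is a combination of the operators $U^{\rho_0^i,J}$ with $0\le i\le r$ and $|J|\le D$. Both the number of these operators and the absolute sum of the coefficients are at most $L=3^r\Lambda$. The stated bound on $\log L$ follows because $\log(1/\delta)\le\sqrt{k\log(1/\delta)}$. ∎

### 8.2 Proof of Theorem 3

Let $\gamma=a-b$, and obtain $K$ as in (2), so that $|K|=O(k^2)$. It suffices to estimate $\|U_T\|_1$ to within $\gamma/4$ for all $T\subseteq K$ with $|T|\le k$. We then accept if some estimate is at least $b+\gamma/2$.

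**Reduction to moments.** By the Weierstrass theorem, some polynomial of degree $m=m(\gamma)$ approximates $\sqrt x$ on $[0,1]$ to within $\gamma/8$. It therefore suffices to estimate the moments
$$\tau\big((U_TU_T^\dagger)^\ell\big),\qquad1\le\ell\le m,$$
to within a small constant $\xi=\xi(\gamma)$.

**Replacing the factors.** The approximations from Lemma 12 can have large operator norm, so we use a finer approximation for each successive factor. For $i=1,\dots,2m$, apply the lemma with
$$\delta_i=\frac{\xi}{4m\,L_1\cdots L_{i-1}}.$$
Call the resulting bound $L_i$ and the resulting approximation $A_i$. Then $\|A_i\|\le L_i$.

By induction on $i$,
$$\log(1/\delta_i)=O\big(k^{1-2^{-(i-1)}}\log^2k\big),\qquad\log L_i=O\big(k^{1-2^{-i}}\log^2k\big).$$
In particular $\delta_i\ge2^{-k}$ for large $k$, as the lemma requires. Moreover, $L_*=\prod_iL_i=2^{O(k^{1-\beta})}$ for $\beta=2^{-2m-1}$.

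Replace the factors of $(U_TU_T^\dagger)^\ell$ by $A_1,A_2^\dagger,A_3,\dots$ from left to right. At step $i$, the earlier factors have total operator norm at most $L_1\cdots L_{i-1}$, and the later ones have norm at most 1. So this step changes the normalized trace by at most $L_1\cdots L_{i-1}\delta_i=\xi/4m$. Summing over the steps,
$$\Big|\tau\big((U_TU_T^\dagger)^\ell\big)-\tau\big(A_1A_2^\dagger\cdots A_{2\ell-1}A_{2\ell}^\dagger\big)\Big|\le\xi/2 .$$

**Estimating the traces.** Expand the second trace as a real linear combination of the numbers
$$\tau\big(X_1X_2^\dagger\cdots X_{2\ell-1}X_{2\ell}^\dagger\big),$$
where $X_i$ ranges over the $i$th dictionary. There are at most $L_*$ such numbers, and they do not depend on $T$. For each $T$, the coefficients have absolute sum at most $L_*$. The moments are real, so it is enough to estimate the real part of each number to within $\xi/(2L_*)$.

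Each $X_i$ is the expectation of $Q_iUQ_i$ for a Pauli $Q_i$ from a known distribution. Draw the $Q_i$ independently, and run the Hadamard test on the maximally mixed state with the unitary
$$(Q_1UQ_1)(Q_2U^\dagger Q_2)\cdots(Q_{2\ell}U^\dagger Q_{2\ell}).$$
This uses $2\ell$ queries and returns a $\pm1$ outcome whose mean is the desired real part. Only the Paulis need to be controlled, since without them the product is the identity.

By Hoeffding's inequality and a union bound, $O(L_*^2\log L_*)$ repetitions per number make all the estimates accurate with probability $19/20$. The total number of queries is $O(k+L_*^3\log L_*)=2^{O(k^{1-\beta})}$. ∎

## References

- [BCWZ99] H. Buhrman, R. Cleve, R. de Wolf, C. Zalka. Bounds for small-error and zero-error quantum algorithms. FOCS 1999.
- [BKST23] G. Blanc, C. Koch, C. Strassle, L.-Y. Tan. A strong composition theorem for junta complexity and the boosting of property testers. FOCS 2023.
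- [Bla09] E. Blais. Testing juntas nearly optimally. STOC 2009.
- [BLYYZ25] Z. Bao, Y. Liu, P. Yao, Z. Ye, J. Zhang. Efficient non-adaptive quantum algorithms for tolerant junta testing. 2025.
- [CDLNS24] X. Chen, A. De, Y. Li, S. Nadimpalli, R. Servedio. Mildly exponential lower bounds on tolerant testers for monotonicity, unateness, and juntas. SODA 2024.
- [CLL24] Z. Chen, L. Li, J. Luo. Tolerant quantum junta testing. 2024.
- [CNY23] T. Chen, S. Nadimpalli, H. Yuen. Testing and learning quantum juntas nearly optimally. SODA 2023.
- [CP23] X. Chen, S. Patel. New lower bounds for adaptive tolerant junta testing. FOCS 2023.
- [CPS26] X. Chen, S. Patel, R. Servedio. A mysterious connection between tolerant junta testing and agnostically learning conjunctions. 2026.
- [CSM23] J. Cotler, T. Schuster, M. Mohseni. Information-theoretic hardness of out-of-time-order correlators. Physical Review A, 2023.
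- [FKRSS04] E. Fischer, G. Kindler, D. Ron, S. Safra, A. Samorodnitsky. Testing juntas. JCSS, 2004.
- [HKP20] H.-Y. Huang, R. Kueng, J. Preskill. Predicting many properties of a quantum system from very few measurements. Nature Physics, 2020.
- [MH25] F. Ma, H.-Y. Huang. How to construct random unitaries. STOC 2025.
- [MO10] A. Montanaro, T. Osborne. Quantum Boolean functions. Chicago Journal of Theoretical Computer Science, 2010.
- [NP24] S. Nadimpalli, S. Patel. Optimal non-adaptive tolerant junta testing via local estimators. STOC 2024.
- [PRR06] M. Parnas, D. Ron, R. Rubinfeld. Tolerant property testing and distance approximation. JCSS, 2006.
- [RRSS09] S. Raskhodnikova, D. Ron, A. Shpilka, A. Smith. Strong lower bounds for approximating distribution support size and the distinct elements problem. SIAM Journal on Computing, 2009.
- [SHH25] T. Schuster, J. Haferkamp, H.-Y. Huang. Random unitaries in extremely low depth. Science, 2025.
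- [TW25] E. Tang, J. Wright. Amplitude amplification and estimation require inverses. 2025.
- [TY26] A. Tal, W. Yuan. Quantum advantage in tolerant junta testing. arXiv:2606.23194.
- [Val11] P. Valiant. Testing symmetric properties of distributions. SIAM Journal on Computing, 2011.
- [Wan11] G. Wang. Property testing of unitary operators. Physical Review A, 2011.
- [Zha19] M. Zhandry. How to record quantum queries, and applications to quantum indifferentiability. CRYPTO 2019.
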